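# Monochromatic subgraphs of dense graphs: a short proof of the three limit laws

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bhattacharya and Mukherjee showed that the number of monochromatic copies of a fixed graph, in a randomly coloured convergent sequence of dense graphs, has a compound Poisson, normal or chi-squared type limit. We give a short proof of all three laws, including their Wasserstein rate. One recolouring identity gives the first two, using no moment beyond the second. One count of overlap patterns gives the third.

## 1. The theorem

Fix a simple graph $H$ with $k\ge2$ vertices, and put $\alpha=|\mathrm{Aut}(H)|$. Let $G$ run through a sequence of graphs with $n=|V(G)|\to\infty$ that converges to a graphon $W$. Thus, for every simple graph $F$, the number of injective homomorphisms $F\to G$ is $(t(F,W)+o(1))n^{|V(F)|}$, where
$$t(F,W)=\int_{[0,1]^{V(F)}}\prod_{ab\in E(F)}W(x_a,x_b)\,dx .$$
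By inclusion–exclusion, the same holds for induced embeddings with the density $t_{\rm ind}(F,W)$, whose integrand has an extra factor $1-W(x_a,x_b)$ for each non-edge. Write $N(H,F)$ for the number of copies of $H$ in $F$.

Colour the vertices of $G$ independently and uniformly with $c\ge2$ colours, where $c$ may vary along the sequence. Let $T$ be the number of monochromatic copies of $H$, with mean $\mu$ and variance $\sigma^2$.

For distinct $u,v\in V(F)$, let $t^F_{uv}(x,y)$ be the integral defining $t(F,W)$ with $x_u=x$ and $x_v=y$ held fixed. Summing over ordered pairs, define
$$W_H=\frac1{2\alpha}\sum_{u\ne v}t^H_{uv},\qquad W_H^-=\frac1{2\alpha}\sum_{(u,v):\,uv\in E(H)}t^{H-uv}_{uv},\qquad \tau^2=\iint W(1-W)(W_H^-)^2 .$$
Here $H-uv$ is $H$ with the edge $uv$ deleted. Both kernels are bounded and symmetric. Let $\lambda_1,\lambda_2,\dots$ be the nonzero eigenvalues of $W_H$, with multiplicity. Let $\xi$ be a standard normal variable, and let $d_{\rm W}$ denote Wasserstein distance.

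**Theorem.**

**(A)** *Suppose $t(H,W)>0$, $c\to\infty$ and $\mu\to\lambda<\infty$. Then*
$$T\xrightarrow{d}\sum_F N(H,F)\,Q_F,\qquad Q_F\sim\mathrm{Pois}\Big(\lambda\,\frac{\alpha}{|\mathrm{Aut}(F)|}\,\frac{t_{\rm ind}(F,W)}{t(H,W)}\Big).$$
*The sum is over isomorphism classes of $k$-vertex graphs containing $H$, and the $Q_F$ are independent.*

**(B)** *Suppose $t(H,W)>0$. There is a constant $C$ such that, for all large $n$ and all $c\ge2$,*
$$d_{\rm W}\Big(\frac{T-\mu}{\sigma},\,\xi\Big)\le C\bigg[\Big(\frac{c^{k-1}}{n^k}\Big)^{1/2}+\Big(\frac1c\Big)^{1/2}\bigg].$$
*In particular, $T$ is asymptotically normal when $\mu\to\infty$ and $c\to\infty$.*

**(C)** *Suppose $c$ is fixed. Then*
$$\Gamma:=\frac{c^{k-1}(T-\mu)}{n^{k-1}}\xrightarrow{d}L:=\sum_j\lambda_j\eta_j+\sqrt{2(c-1)}\,\tau\,\xi,$$
*where the $\eta_j$ have law $\chi^2_{c-1}-(c-1)$ and $\xi,\eta_1,\eta_2,\dots$ are independent.*

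These are the three main theorems of Bhattacharya and Mukherjee [1], subject to one necessary correction.

**The Gaussian term in (C).** The arXiv text of [1] from which I worked omits the term containing $\tau$. The laws with and without this term have different variances unless $\tau=0$. So, by (C), that formulation is true exactly when $\tau=0$, for instance when $W$ is $\{0,1\}$-valued. It fails for $H=K_2$, $c=2$ and $W\equiv\frac12$, where $\lambda_1=\tau=\frac14$.

The slip is in the second power sum of the eigenvalues: an edge shared by two copies of $H$ contributes $W$, not $W^2$. The correction is not new. Daros Andrade and Bhattacharya [2] state an equivalent form of (C), including the Gaussian term, and attribute it to [1].

### Previous proofs

The case $H=K_2$ was treated by Bhattacharya, Diaconis and Mukherjee [3], with a normal approximation rate by Fang [4]. For general $H$, the proofs I know are the following.

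- **(A).** The proof in [1] compares all moments of $T$ with those of a sum of independent Bernoulli variables. Xie and Bhattacharya [5] obtain a hypergraph generalisation by truncation and moment comparison. One can also invoke the Chen–Stein process approximation theorem [6].
- **(B).** The proof in [1] uses Stein's method for dependency graphs. It needs case analyses of mixed moments of three and four overlapping copies of $H$. The later martingale bound of Das, Himwich and Mani [7] concerns fixed $c$ and does not give (B).
- **(C).** Both [1] and [2] expand $T$ into multilinear forms and discard those of degree at least three. They then replace the colours by Gaussians through an invariance principle, and analyse Gaussian quadratic forms spectrally.

### What is new

The contribution is the proof, which rests on two observations.

1. Recolour a $k$-set with one independent random colour. The conditional mean change in $T$ is again a linear combination of monochromatic indicators. Hence the covariance formula for *two* sets replaces the three- and four-copy analysis in (B). The same coupling gives (A) in a few lines.
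2. For fixed $c$, only cyclic chains of copies survive in the moments of $\Gamma$, and every such chain has weight exactly $c-1$. This gives the limiting cumulants directly. No multilinear expansion, invariance principle or limit theorem for quadratic forms is needed.

The proof does not require $H$ to be connected. It also gives (B) as a finite-$n$ bound for every dense uniform hypergraph with bounded nonnegative weights.

The general techniques are classical. The coupling is a size-bias coupling, and the last step of Section 4 is the argument of Goldstein and Rinott [8]. Such couplings were used for Poisson approximation in [9] and for urn models in [10]. Deriving a differential equation for a characteristic function is an idea associated with Tikhomirov [11]. Fact (I) below and the variance lower bound also appear in [1], and are proved here.

We use only four standard results:

- Lévy's continuity theorem.
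- The method of moments, for a limit whose moment generating function is finite near $0$.
- Stein's equation [12, Lemma 2.4]: for each 1-Lipschitz $h$ there is an $f$ with $f'(x)-xf(x)=h(x)-\mathbb Eh(\xi)$, $\|f'\|_\infty\le1$ and $\|f''\|_\infty\le2$.
- The trace formula for bounded symmetric kernels [13, §7.5]: for $g\ge2$, with $x_{g+1}=x_1$,
$$\int_{[0,1]^g}\prod_{i=1}^gW_H(x_i,x_{i+1})\,dx=\sum_j\lambda_j^g.\tag{1}$$

## 2. The recolouring identity

Let $X=(X_v)$ be the colouring. For a nonempty vertex set $R$, let $I_R$ be the indicator that $R$ is monochromatic. Given the colour of one vertex of $R$ and all colours outside $R$, this event has probability $c^{1-|R|}$. Hence:

> **(I)** $I_R$ is independent of the colouring of any set that meets $R$ in at most one vertex.

The letters $S,U$ always denote $k$-sets of vertices. Put
$$p=c^{1-k},\qquad m=n/c,\qquad w_S=N(H,G[S])\in[0,k!].$$
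Then
$$T=\sum_Sw_SI_S,\qquad \mu=p\sum_Sw_S,\qquad pn^k=cm^k,\qquad n^{-k}\sum_Sw_S\to t(H,W)/\alpha .$$

Let $Y$ be a uniform colour independent of $X$. Obtain $X^S$ from $X$ by giving every vertex of $S$ the colour $Y$, and put $\Delta_S=T(X^S)-T(X)$. The colouring $X^S$ has the law of $X$ conditioned on $I_S=1$. So, for every function $f$,
$$\mathbb E[Tf(T)]=p\sum_Sw_S\,\mathbb Ef(T+\Delta_S).\tag{2}$$

## 3. Proof of (A)

Here $cm^k=pn^k\to\lambda\alpha/t(H,W)$. Since $c\to\infty$, it follows that $m\to0$.

Suppose that $I_S=0$, and that no vertex outside $S$ has colour $Y$ or one of the colours $X_v$, $v\in S$. Then recolouring changes no indicator $I_U$ other than $I_S$, so $\Delta_S=w_S$. Therefore
$$\mathbb P(\Delta_S\ne w_S)\le p+(k+1)m\to0 .$$

Let $\varphi(\theta)=\mathbb Ee^{i\theta T}$ and $\psi(\theta)=p\sum_S(e^{i\theta w_S}-1)$. Taking $f(x)=e^{i\theta x}$ in (2) gives
$$|\varphi'(\theta)-\psi'(\theta)\varphi(\theta)|\le2\mu\,\big(p+(k+1)m\big)\to0 .$$
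Since $|\psi(\theta)|\le\mu|\theta|$, we get $(\varphi e^{-\psi})'\to0$ uniformly on bounded intervals. Integrating from $0$ gives $\varphi e^{-\psi}\to1$.

The number of $k$-sets inducing $F$ is $\big(t_{\rm ind}(F,W)/|\mathrm{Aut}(F)|+o(1)\big)n^k$, and each has $w_S=N(H,F)$. Hence
$$\psi(\theta)\to\sum_F\frac{\lambda\alpha}{t(H,W)}\,\frac{t_{\rm ind}(F,W)}{|\mathrm{Aut}(F)|}\,\big(e^{i\theta N(H,F)}-1\big).$$
The exponential of the right side is the characteristic function of $\sum_FN(H,F)Q_F$. ∎

## 4. Proof of (B)

We use only that $0\le w_S\le k!$ and $\sum_Sw_S\ge\delta n^k$ for some fixed $\delta>0$. Implied constants depend only on $k$ and $\delta$. Put
$$M=\max(1,m),\qquad K=p\sum_Sw_S\,\mathbb E[\Delta_S\mid X].$$
Taking $f(x)=x$ in (2) shows that $\mathbb EK=\sigma^2$.

**Lemma.**
$$\text{(i) }\ \sigma^2\gtrsim cm^kM^{k-2},\qquad\text{(ii) }\ \mathbb E\Delta_S^2\lesssim M^{2k-3},\qquad\text{(iii) }\ \operatorname{Var}K\lesssim cm^{2k}M^{2k-4}.$$

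*Proof.* Let $R,R'$ be $j$-sets. If $|R\cap R'|\le1$, then $\operatorname{Cov}(I_R,I_{R'})=0$ by (I). Otherwise $\ell=|R\cup R'|$ satisfies $j\le\ell\le2j-2$, and
$$\operatorname{Cov}(I_R,I_{R'})=c^{1-\ell}-c^{2-2j}\in\big[\tfrac12c^{1-\ell},\,c^{1-\ell}\big].\tag{3}$$

**(i)** All covariances are nonnegative. The diagonal terms and Cauchy–Schwarz give
$$\sigma^2\ge\tfrac p2\sum_Sw_S^2\gtrsim pn^k=cm^k.$$
Two $k$-sets with a common pair of vertices have covariance at least $\frac12c^{3-2k}$, and they have at most $\binom k2$ common pairs. So, again by Cauchy–Schwarz,
$$\sigma^2\gtrsim c^{3-2k}\sum_{|e|=2}\Big(\sum_{S\supseteq e}w_S\Big)^2\gtrsim c^{3-2k}n^{2k-2}=cm^{2k-2}.$$
The larger of these two bounds is $cm^kM^{k-2}$.

**(ii)** Write $\Delta_S=\sum_Uw_UD_U$, where $D_U=I_U(X^S)-I_U(X)$ and $U$ runs over the $k$-sets meeting $S$. For two such sets $U,U'$, let $\ell=|(U\cup U')\setminus S|\le2k-2$. There are $O(n^\ell)$ pairs with a given $\ell$.

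Condition on $Y$ and on the original colours of $S$. Each of the events $I_U(X^S)=1$ and $I_U(X)=1$ then prescribes the colours of $U\setminus S$, and likewise for $U'$. Hence $|\mathbb ED_UD_{U'}|\le4c^{-\ell}$.

If $\ell=2k-2$, then $U\setminus S$ and $U'\setminus S$ are disjoint $(k-1)$-sets. In that case $D_U$ and $D_{U'}$ are conditionally independent, each with conditional mean $p-p=0$, so the pair contributes nothing. Thus
$$\mathbb E\Delta_S^2\lesssim\sum_{\ell=0}^{2k-3}m^\ell\lesssim M^{2k-3}.$$

**(iii)** If $U\ne S$ meets $S$, then $U$ is monochromatic in $X^S$ exactly when all of $U\setminus S$ has colour $Y$. So
$$\mathbb E[D_U\mid X]=c^{-1}I_{U\setminus S}-I_U .$$
Also $D_S=1-I_S$. Since $I_R=1$ for singletons, collecting terms gives
$$K=\text{constant}+\sum_{j=2}^k\ \sum_{|R|=j}a_RI_R$$
with deterministic coefficients $a_R$.

A $k$-set $R$ meets $O(n^{k-1})$ sets $S$, so $|a_R|\lesssim pn^{k-1}=m^{k-1}$. A smaller set $R$ equals $U\setminus S$ for $O(n^k)$ pairs $(S,U)$, so $|a_R|\lesssim pn^k/c=m^k$.

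There are $O(n^\ell)$ pairs of $j$-sets whose union has size $\ell$. By (3),
$$\operatorname{Var}\sum_{|R|=j}a_RI_R\lesssim\Big(\max_{|R|=j}a_R^2\Big)\,c\sum_{\ell=j}^{2j-2}m^\ell .$$
The variance of a sum of $k-1$ variables is at most $k-1$ times the sum of their variances. Therefore
$$\operatorname{Var}K\lesssim cm^{2k-2}\sum_{\ell=k}^{2k-2}m^\ell+cm^{2k}\sum_{\ell=2}^{2k-4}m^\ell .$$
The total exponent of $m$ in each term lies between $2k$ and $4k-4$, which proves (iii). ∎

Now let $Z=(T-\mu)/\sigma$, let $h$ be 1-Lipschitz, and let $f$ solve Stein's equation for $h$. By (2) and Taylor's theorem,
$$\mathbb E[Zf(Z)]=\frac p\sigma\sum_Sw_S\,\mathbb E\big[f(Z+\Delta_S/\sigma)-f(Z)\big]=\frac{\mathbb E[Kf'(Z)]}{\sigma^2}+\varepsilon,$$
where $|\varepsilon|\le\mu\sigma^{-3}\max_S\mathbb E\Delta_S^2$. Using $\mathbb EK=\sigma^2$, the bound $\mu\lesssim cm^k$ and the Lemma, we obtain
$$\begin{aligned}|\mathbb Eh(Z)-\mathbb Eh(\xi)|&=\big|\mathbb E[f'(Z)-Zf(Z)]\big|\le\frac{\sqrt{\operatorname{Var}K}}{\sigma^2}+|\varepsilon|\\&\lesssim\frac1{\sqrt c}+\frac{cm^kM^{2k-3}}{(cm^kM^{k-2})^{3/2}}=\frac1{\sqrt c}+\Big(\frac{M^k}{cm^k}\Big)^{1/2}.\end{aligned}$$
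Finally, $M^k/(cm^k)=\max(c^{k-1}/n^k,\,1/c)$, which gives the stated bound. Asymptotic normality follows because $c^{k-1}/n^k\lesssim1/\mu$. ∎

## 5. Proof of (C)

Let $\gamma$ range over injective homomorphisms $H\to G$, and let $S(\gamma)$ be the image of $\gamma$. Then
$$\Gamma=\frac1{\alpha n^{k-1}}\sum_\gamma\Big(\frac{I_{S(\gamma)}}p-1\Big).$$

Fix $r\ge1$ and expand $\mathbb E\Gamma^r$ as a sum over tuples $(\gamma_1,\dots,\gamma_r)$, with images $S_1,\dots,S_r$. The *pattern* $P$ of a tuple records which equalities $\gamma_i(u)=\gamma_j(v)$ hold. The number of patterns is bounded in terms of $r$ and $k$.

Glue $r$ labelled copies of $H$ according to $P$ and merge parallel edges. This gives a simple graph $H_P$, with $v_P$ vertices, say. Tuples with pattern $P$ correspond bijectively to injective homomorphisms $H_P\to G$. Since $c$ is fixed, the weight $e_P=\mathbb E\prod_i(I_{S_i}/p-1)$ depends only on $P$. Therefore
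$$\mathbb E\Gamma^r=\alpha^{-r}\sum_Pe_P\,\big(t(H_P,W)+o(1)\big)\,n^{v_P-r(k-1)}.\tag{4}$$

**Step 1: only necklaces survive.** Let $d(x)$ be the number of indices $i$ with $x\in S_i$, and call $x$ *shared* if $d(x)\ge2$. If some $S_i$ has at most one shared vertex, then $e_P=0$ by (I). Otherwise
$$v_P=\sum_{i=1}^r\sum_{x\in S_i}\frac1{d(x)}\le r\Big(k-2+\frac12+\frac12\Big)=r(k-1).$$
Only patterns with equality contribute to the limit of (4). Equality means that each $S_i$ has exactly two shared vertices, each with $d(x)=2$.

For such a pattern, join $i$ and $j$ once for each vertex of $S_i\cap S_j$. The resulting multigraph on $[r]=\{1,\dots,r\}$ is 2-regular, so it is a disjoint union of cycles of length at least $2$. Call a pattern consisting of a single cycle a *necklace*. Different cycles use disjoint vertices, so both $e_P$ and $t(H_P,W)$ factor over the cycles.

**Step 2: every necklace has weight $c-1$.** Consider a necklace $S_1,\dots,S_g$. Every nonempty proper subfamily has a member that meets the union of the other members in at most one vertex. Removing such members one at a time and using (I), we get
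$$\mathbb E\prod_{i\in J}(I_{S_i}/p)=1\qquad\text{for all }J\subsetneq[g].$$
All $g$ sets are monochromatic exactly when their union is. So for $J=[g]$ the expectation is $c^{1-g(k-1)}/p^g=c$. Expanding the product that defines $e_P$ gives
$$e_P=(1-1)^g+(c-1)=c-1.$$

Steps 1 and 2 turn (4) into
$$\mathbb E\Gamma^r\to\sum_{\pi}\prod_{B\in\pi}\kappa_{|B|},\qquad\kappa_g=\frac{c-1}{\alpha^g}\sum_{P\text{ necklace on }[g]}t(H_P,W),\tag{5}$$
where $\pi$ runs over the set partitions of $[r]$, and $\kappa_1=0$.

**Step 3: summing over necklaces.** An oriented necklace is specified by one of the $(g-1)!$ cyclic orders of the copies, together with distinct entry and exit vertices $(u_i,v_i)$ in each copy. The exit of each copy is glued to the entry of the next. Every necklace has exactly two orientations, also when $g=2$: they correspond to the two choices of exit in the first copy.

For $g\ge3$, no two copies share two vertices, so no edges are merged. List the copies in cyclic order and integrate out the unshared vertices. This gives
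$$t(H_P,W)=\int_{[0,1]^g}\prod_{i=1}^gt^H_{u_iv_i}(x_i,x_{i+1})\,dx .$$
By (1), the sum of the right side over all choices of the $(u_i,v_i)$ is $(2\alpha)^g\sum_j\lambda_j^g$.

For $g=2$ the same formula holds unless both $u_1v_1$ and $u_2v_2$ are edges of $H$. In that case the two edges merge, so the factor $W(x_1,x_2)^2$ must be replaced by $W(x_1,x_2)$. This adds
$$\iint(W-W^2)(x,y)\;t^{H-u_1v_1}_{u_1v_1}(x,y)\;t^{H-u_2v_2}_{u_2v_2}(y,x)\,dx\,dy .$$
These additions sum to $(2\alpha)^2\tau^2$. Hence
$$\kappa_g=(c-1)\,2^{g-1}(g-1)!\,\Big(\sum_j\lambda_j^g+\tau^2\,\mathbf 1_{\{g=2\}}\Big)\qquad(g\ge2).\tag{6}$$

**Step 4: identifying the limit.** Since $\sum_j\lambda_j^2<\infty$, the series defining $L$ converges in $L^2$. For small real $\theta$,
$$\log\mathbb Ee^{\theta L}=(c-1)\tau^2\theta^2+\frac{c-1}2\sum_j\big(-\log(1-2\theta\lambda_j)-2\theta\lambda_j\big)=\sum_{g\ge2}\kappa_g\frac{\theta^g}{g!}.$$
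The first equality holds for finite partial sums by the normal and chi-squared moment generating functions. It passes to the limit because the same formula at $2\theta$ gives uniform integrability. The second equality follows by expanding the logarithm and using (6).

Thus $L$ has cumulants $\kappa_g$, and its moment generating function is finite near $0$. By the moment–cumulant formula, (5) says that $\mathbb E\Gamma^r\to\mathbb EL^r$ for every $r$. The method of moments gives $\Gamma\xrightarrow{d}L$. ∎
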